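\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[Indecomposability over Frobenius Kernels]{Indecomposability of Induced, Injective and Tilting Modules over Frobenius Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

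\begin{abstract}
Let $G$ be a connected reductive group in characteristic $p>0$ with Frobenius kernels $G_r$. Bendel, Nakano, Pillen and Sobaje showed that the induced, Weyl, tilting, injective and projective modules for the Schur algebra $S(n,d)$ are indecomposable over $(GL_n)_r$ when $d\le n$, assuming $p\geq 3$ for the first three families. We determine, for all $n$, $d$, $p$ and $r$, exactly which induced, Weyl, injective and projective modules are indecomposable over $G_r$. For tilting modules we extend the range to $d\le n(p^r-1)$ and to all primes. We also answer a question of the same authors on induced modules for arbitrary simple groups. The criterion they propose holds in type $A$ for all $p$, and in the other types apart from explicit small primes, but for every $p$ there is a group for which it fails.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p>0$. Fix $r\geq 1$, put $q=p^r$, and let $G_r$ be the $r$th Frobenius kernel. This paper concerns the problem of deciding which of the basic indecomposable $G$-modules stay indecomposable as $G_r$-modules.

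For $G=GL_n$, each partition $\la$ of $d$ with at most $n$ parts labels an induced module $\nabla(\la)$, a Weyl module $\Delta(\la)$ and a tilting module $T(\la)$. It also labels an injective module $I(\la)$ and a projective module $P(\la)$ for the Schur algebra $S(n,d)$. Bendel, Nakano, Pillen and Sobaje \cite[Corollary 3.2.1]{BNPS24} proved that all five are indecomposable over $G_rT$ if $d\le n$, provided that $p\geq 3$ in the first three cases. Their proof passes to the symmetric group, which accounts for both hypotheses.

For larger $d$ the conclusion can fail, because of the Andersen--Haboush isomorphism \cite[II 3.19]{rags}
\begin{equation}\label{E:AH}
\nabla((q-1)\rho+q\gamma)\cong \St_r\otimes\nabla(\gamma)^{(r)}.
\end{equation}
For $SL_2$ and $r=1$, work of Premet \cite{Pr} shows that no other induced module decomposes (see \cite[Theorem 3.4.1]{BNPS24}). It is asked in \cite[Section 3.5]{BNPS24} whether the same is true in general.

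\subsection{} Our first theorem settles the problem for four of the five families, and enlarges the known range for the fifth. Write a partition as $\la=\la^0+q\la^1$, where $\la^0$ is a $q$-restricted partition and $\la^1$ is a partition. Subscripts denote parts.

\begin{theorem}\label{T:GL} Let $G=GL_n$ with $n\geq2$, let $p$, $r$ and $d$ be arbitrary, and let $\la\in\Lambda^+(n,d)$.
\begin{itemize}
\item[(a)] $\nabla(\la)$ and $\Delta(\la)$ are decomposable over $G_r$ if and only if
$$\la_i-\la_{i+1}\equiv -1 \pmod q\quad\text{for all } i<n$$
and $\la^1$ is not of the form $(t^n)$ with $t\geq0$.
\item[(b)] $I(\la)$ and $P(\la)$ are decomposable over $G_r$ if and only if
$$\la^0_1+q\la^1_n\geq (n-1)(q-1)$$
and $\la^1$ is not of the form $(t^n)$ with $0\le t\le\max(0,p-n)$.
\item[(c)] $T(\la)$ is indecomposable over $G_r$ if $\sum_{i=1}^n|\la_i-c|\le n(q-1)$ for some integer $c$. In particular, this holds if $d\le n(q-1)$.
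\end{itemize}
The same statements hold with $G_rT$ in place of $G_r$.
\end{theorem}

Parts (a) and (b) give the optimal replacement for the hypothesis $d\le n$.

\begin{cor}\label{C:degree} Let $G=GL_n$ with $n\geq 2$. The modules $\nabla(\la)$, $\Delta(\la)$, $I(\la)$ and $P(\la)$ are indecomposable over $G_r$ for every $\la\in\Lambda^+(n,d)$ if
$$d<(q-1)\binom n2+q.$$
When $d$ equals this bound, each of the four families contains a module that decomposes.
\end{cor}

\subsection{} Part (a) is a case of a result for arbitrary root systems. Let $G$ be simple and simply connected, and consider the following condition.
\begin{itemize}
\item[(H)] $\nabla(\omega)$ is simple for each fundamental weight $\omega$. Moreover, $p\geq3$ if there are two root lengths, and $p\geq 5$ in type $G_2$.
\end{itemize}
Condition (H) holds for all $p$ in type $A_n$. By \cite[4.6]{Jan91} and \cite{PS}, it holds for $p\geq3$ in types $B_n$ and $D_n$, for $p>n$ in type $C_n$, for $p\geq5$ in types $G_2$, $F_4$ and $E_6$, for $p>13$ in type $E_7$, and for $p>19$ in type $E_8$.

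\begin{theorem}\label{T:induced} Let $G$ be simple and simply connected, assume \textup{(H)}, and let $\la\in X_+$. Then $\nabla(\la)$ and $\Delta(\la)$ are decomposable over $G_r$ if and only if $\la=(q-1)\rho+q\gamma$ with $0\neq\gamma\in X_+$.
\end{theorem}

Thus the question in \cite[Section 3.5]{BNPS24} has a positive answer under (H). Without (H) the answer is negative, and counterexamples exist in every characteristic.

\begin{theorem}\label{T:counter} Suppose that one of the following holds.
\begin{itemize}
\item[(a)] $p\geq3$ and $G=Sp_{2n}$, where the $p'$-part of $n+1$ exceeds $p$ (for example, $n=p$).
\item[(b)] $p=2$ and $G=Spin_7$.
\end{itemize}
Then for every $r$ there is a dominant weight $\la\notin(q-1)\rho+qX$ such that $\nabla(\la)$ is decomposable over $G_rT$.
\end{theorem}

\subsection{} The proofs do not use Schur functors. Instead we study the action of $G$ on $\End_{G_r}(M)$, and show that in the relevant cases every $G_r$-endomorphism of $M$ is $G$-equivariant on $\soc_{G_r}M$. A criterion for this is given in Section~\ref{S:socles}. In Section~\ref{S:induced} it is verified for induced modules, using the classical identity behind the Cartier operator. In Section~\ref{S:injective} it is verified for injective modules by induction on $n$. Tilting modules are treated in Section~\ref{S:tilting}, and the counterexamples in Section~\ref{S:counter}.

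The closest earlier work on $I(\la)$ is by Donkin and Geranios. They found its $G_r$-socle \cite{DG14} and characterized when it is injective over $G_1$ \cite[Theorem 4.1]{DG13}. The ``if'' direction of Theorem~\ref{T:GL}(b) adapts their argument, which goes back to Humphreys and Verma. The main point here is the converse.

Two matters are left open. First, we do not know whether the bound in Corollary~\ref{C:degree} is valid for tilting modules when $n\geq3$. A full classification for $T(\la)$ would decide Donkin's Tilting Module Conjecture in type $A$, which remains open (see \cite{BNPS26}). Second, there are pairs $(G,p)$, with $p$ small and $G$ not of type $A$, to which neither Theorem~\ref{T:induced} nor Theorem~\ref{T:counter} applies.

\subsection{Notation} Our general reference is \cite{rags}. The group $G$ is either simple and simply connected, or $GL_n$. Fix a maximal torus $T$, with character group $X$, root system $\Phi$ and Weyl group $W$. Let $B=TU$ be the Borel subgroup of the negative roots. We write $X_+$ for the dominant weights, $X_r$ for the $q$-restricted weights, $\rho$ for the half-sum of the positive roots, and $\St_r$ for the $r$th Steinberg module. Fundamental weights $\omega_i$ are numbered as in Bourbaki.

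Each $\la\in X_+$ is uniquely $\la^0+q\la^1$ with $\la^0\in X_r$ and $\la^1\in X_+$. The $r$th Frobenius twist of $M$ is $M^{(r)}$. The algebra of distributions of a group scheme $H$ is $\Dist(H)$, with augmentation ideal $\Dist^+(H)$.

For $GL_n$ we identify $X$ with $\mathbb Z^n$ and take
$$X_r=\{\si\mid 0\le\si_i-\si_{i+1}<q \text{ for } i<n,\ 0\le\si_n<q\}.$$
The set of partitions of $d$ with at most $n$ parts is $\Lambda^+(n,d)$. The natural module $V$ has basis $x_1,\dots,x_n$, and $E_{ij}$ is the matrix unit with $E_{ij}x_j=x_i$. A $GL_n$-module is polynomial if and only if all of its weights have nonnegative coordinates \cite[II A.3]{rags}.

Contravariant duality interchanges $\nabla(\la)$ with $\Delta(\la)$ and $I(\la)$ with $P(\la)$, and it respects decompositions over $G_r$ and $G_rT$. So we need only consider $\nabla(\la)$, $I(\la)$ and $T(\la)$. Indecomposability will always be proved over $G_r$, and decompositions will always be constructed over $G_rT$. Hence each result holds for both groups.

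\section{Socles and Endomorphisms}\label{S:socles}

\subsection{A criterion for indecomposability} Let $M$ be a finite-dimensional $G$-module. Since $G_r$ is normal in $G$, the algebra $\End_{G_r}(M)$ is a $G$-module, and its weights lie in $qX$. The socle $\soc_{G_r}M$ is a $G$-submodule of $M$ that is stable under $\End_{G_r}(M)$. Note also that a $G$-module whose only weight is $0$ is trivial, because $G$ is generated by the conjugates of $T$.

\begin{prop}\label{P:criterion} Let $M$ be a finite-dimensional $G$-module with simple $G$-socle $L$, and set $\Sigma=\soc_{G_r}M$. Let $\pi:\Sigma\to Z$ be a homomorphism of $B$-modules with $\pi(L)\neq0$. Suppose that $\pi\phi(\Sigma)=0$ for every weight vector $\phi\in\End_{G_r}(M)$ of nonzero dominant weight. Then $M$ is indecomposable over $G_r$.
\end{prop}

\begin{proof} Let $A$ be the image of $\End_{G_r}(M)$ in $\End_k(\Sigma)$. This is a $G$-module, and $a\mapsto\pi a$ maps it onto a $B$-submodule $Y$ of $\Hom_k(\Sigma,Z)$. Suppose that $A'$ is a $G$-submodule of $A$ with $\pi A'=0$. Then $A'\Sigma$ is a $G$-submodule of $M$ that does not contain $L$, so $A'=0$. Therefore the map $A\to\ind_B^GY$ given by Frobenius reciprocity is injective.

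By hypothesis, $Y$ has no nonzero dominant weight. Induction is left exact, it kills non-dominant characters, and $\ind_B^Gk=k$. So $0$ is the only weight of $A$, and $A$ consists of $G$-endomorphisms of $\Sigma$.

Now let $\phi\in\End_{G_r}(M)$ be an idempotent. Replacing $\phi$ by $1-\phi$ if necessary, assume that $\phi(L)\neq0$. The kernel of $\phi|_\Sigma$ is a $G$-submodule that does not contain $L$, so it is zero. Thus $\phi$ is injective on $\soc_{G_r}M$, hence on $M$, and $\phi=1$.
\end{proof}

\subsection{Socles} We will apply the criterion to two families whose $G_r$-socles are known.

\begin{lemma}\label{L:socle} There are isomorphisms of $G$-modules
\begin{itemize}
\item[(a)] $\soc_{G_r}\nabla(\la)\cong L(\la^0)\otimes\nabla(\la^1)^{(r)}$ for $\la\in X_+$;
\item[(b)] $\soc_{G_r}I(\la)\cong L(\la^0)\otimes I(\la^1)^{(r)}$ for $G=GL_n$ and $\la\in\Lambda^+(n,d)$.
\end{itemize}
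\end{lemma}

\begin{proof} For $\mu\in X_r$ one has
$$\Hom_{G_r}(L(\mu),\nabla(\la))\cong\ind_{B/B_r}^{G/G_r}\Hom_{B_r}(L(\mu),\la)$$
(cf. \cite[Section 3.5]{BNPS24}). The $B_r$-head of $L(\mu)$ is $\mu$. So this space is $\nabla(\la^1)^{(r)}$ if $\mu=\la^0$, and is zero otherwise. Now (a) follows from \cite[II 3.16]{rags}. Part (b) is \cite[Lemma 3.2(i)]{DG14}.
\end{proof}

\section{Restricting Induced Modules}\label{S:induced}

In this section $G$ is simple and simply connected, except in the last paragraph.

\subsection{The ring of induced modules} Let $R=\bigoplus_{\mu\in X_+}\nabla(\mu)\subseteq k[G]$. This is an integral domain on which $G$ acts by automorphisms. The multiplication maps $\nabla(\mu)\otimes\nabla(\mu')\to\nabla(\mu+\mu')$ are surjective \cite[II 14.20]{rags}. For a simple root $\alpha$, let $F_\alpha$ be the Chevalley basis vector of weight $-\alpha$, with divided powers $F_\alpha^{(i)}$. These lie in $\Dist^+(U_r)$ for $0<i<q$.

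\begin{lemma}\label{L:cartier} Let $F=F_\alpha$, let $f,g\in R$, and let $m\geq0$. Then
\begin{itemize}
\item[(a)] $(Fg)^q=F^{(q-1)}(g^{q-1}\cdot Fg)$;
\item[(b)] $f\cdot F^{(m)}g=\sum_{i=0}^m(-1)^iF^{(m-i)}\big((F^{(i)}f)\cdot g\big)$.
\end{itemize}
\end{lemma}

\begin{proof} The root element $u_t$ sends $g$ to $g(t)=\sum_i t^iF^{(i)}g$, and it sends $Fg$ to the derivative $g'(t)$. So the right side of (a) is the coefficient of $t^{q-1}$ in $g(t)^{q-1}g'(t)$.

For a polynomial $g(t)$ over any commutative ring, this coefficient equals the coefficient of $t^q$ in $g(t)^q$. Indeed, it suffices to check this for generic coefficients over $\mathbb Z$, where one differentiates $g(t)^q$ and divides by $q$. In characteristic $p$ the coefficient of $t^q$ in $g(t)^q$ is $(Fg)^q$. This proves (a).

For (b), compare the coefficients of $t^m$ in $f\cdot u_tg=u_t((u_{-t}f)\cdot g)$.
\end{proof}

\subsection{An ideal attached to a restricted weight} Fix $\si\in X_r$ and a highest weight vector $v\in L(\si)\subseteq R$. Since $L(\si)$ is simple over $G_r$, we have $L(\si)=kv\oplus\Dist^+(U_r)v$.

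Set $K=\Dist^+(U_r)R$, a $B$-submodule of $R$. Multiplication by a $q$th power commutes with the action of $G_r$. Therefore, for all $f\in R$,
\begin{equation}\label{E:K}
f^qK\subseteq K\qquad\text{and}\qquad L(\si)f^q\subseteq kvf^q+K .
\end{equation}
By the first inclusion,
$$\mathfrak a=\{f\in R\mid vf^q\in K\}$$
is an ideal of $R$. By the second it is $B$-stable, since $v(bf)^q=b((b^{-1}v)f^q)$ for $b\in B(k)$.

\begin{prop}\label{P:ideal} Assume \textup{(H)}, and let $\beta$ be a simple root with $\langle\si,\beta^\vee\rangle<q-1$. Let $\mu\in X_+$, and let $f\in\nabla(\mu)$ have weight $\mu-\nu$. If the coefficient of $\beta$ in $\nu$ is positive, then $f\in\mathfrak a$.
\end{prop}

\begin{proof} Let $F=F_\beta$ and $g\in R$. By Lemma~\ref{L:cartier},
$$v(Fg)^q=\sum_{i=0}^{q-1}(-1)^iF^{(q-1-i)}\big((F^{(i)}v)\cdot g^{q-1}\cdot Fg\big).$$
The term with $i=q-1$ vanishes because $\langle\si,\beta^\vee\rangle<q-1$. The other terms lie in $K$. Hence $F_\beta R\subseteq\mathfrak a$.

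Suppose first that $\mu$ is fundamental. By (H), $\nabla(\mu)$ is simple with restricted highest weight, so a highest weight vector $v_\mu$ generates it over $\operatorname{Lie}U$. Also by (H), no nonzero Chevalley structure constant is divisible by $p$, so $\operatorname{Lie}U$ is generated by the $F_\alpha$ with $\alpha$ simple. Thus $f$ is a linear combination of vectors $F_{\beta_1}\cdots F_{\beta_m}v_\mu$, where the $\beta_i$ are simple roots with sum $\nu$. In each of these some $\beta_i$ equals $\beta$. As $\mathfrak a$ is $B$-stable and contains $F_\beta R$, it contains $f$.

In general, write $\mu$ as a sum of fundamental weights. Then $f$ is a sum of products of weight vectors from the corresponding fundamental modules, each product having weight $\mu-\nu$. Every such product has a factor to which the previous paragraph applies. Since $\mathfrak a$ is an ideal, $f\in\mathfrak a$.
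\end{proof}

\subsection{Proof of Theorem~\ref{T:induced}} If $\la^0=(q-1)\rho$, then \eqref{E:AH} shows that $\nabla(\la)$ is a direct sum of $\dim\nabla(\la^1)$ simple $G_rT$-modules, each isomorphic to $\St_r$ over $G_r$. So it decomposes precisely when $\la^1\neq0$.

Now let $\la^0\neq(q-1)\rho$. Take $\si=\la^0$ in the preceding subsection, and choose a simple root $\beta$ with $\langle\si,\beta^\vee\rangle<q-1$.

The $q$th powers of the elements of $\nabla(\la^1)$ form a $G$-module isomorphic to $\nabla(\la^1)^{(r)}$. So multiplication in $R$ gives a homomorphism $L(\si)\otimes\nabla(\la^1)^{(r)}\to\nabla(\la)$, which is nonzero on the $\la$-weight space. By Lemma~\ref{L:socle}(a) its source has simple socle $L(\la)$, so the map is injective. Its image is semisimple over $G_r$, and equals $\Sigma=\soc_{G_r}\nabla(\la)$ by dimensions. Thus $\Sigma$ is spanned by the subspaces $L(\si)f^q$, where $f$ runs over the weight vectors of $\nabla(\la^1)$.

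Let $\pi:\nabla(\la)\to k_\la$ be the projection onto the highest weight space. It is a homomorphism of $B$-modules. Let $\phi\in\End_{G_r}(\nabla(\la))$ have weight $q\nu$, with $\nu$ dominant and nonzero, and suppose that $\pi\phi(\Sigma)\neq0$. The functional $\pi\phi$ is $U_r$-invariant, so it vanishes on
$$K\cap\nabla(\la)=\Dist^+(U_r)\nabla(\la).$$
By \eqref{E:K}, there is then a weight vector $f\in\nabla(\la^1)$ with $\pi\phi(vf^q)\neq0$. This $f$ has weight $\la^1-\nu$ and does not lie in $\mathfrak a$.

Since $\Phi$ is irreducible, every simple root has a positive coefficient in the nonzero dominant weight $\nu$. This contradicts Proposition~\ref{P:ideal}. Hence Proposition~\ref{P:criterion} applies, and $\nabla(\la)$ is indecomposable over $G_r$. \qed

\medskip
Theorem~\ref{T:GL}(a) follows. If some $\la_i-\la_{i+1}\not\equiv-1\pmod q$, then $\nabla(\la)$ is already indecomposable over $(SL_n)_r$. Otherwise $\nabla(\la)\cong L(\la^0)\otimes\nabla(\la^1)^{(r)}$, which decomposes exactly when $\dim\nabla(\la^1)>1$.

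\section{Restricting Injective Modules}\label{S:injective}

In this section and the next, $G=GL_n$. Recall that tensor products of modules with good filtrations have good filtrations, as do the restrictions of such modules to Levi subgroups \cite[II 4.21, 4.24]{rags}.

\subsection{A filtration} For $m\le n$ and $a\in\{0,\dots,q-1\}^{m-1}$, set $|a|=\sum_i a_i$ and
$$y_m^{(a)}=E_{m1}^{(a_1)}\cdots E_{m,m-1}^{(a_{m-1})}\in\Dist(G_r).$$
The factors commute. For a $G$-module $M$ and $h\geq0$, define
$$M^{[h]}=\sum_{|a|\geq h}y_n^{(a)}M .$$
We will use the following properties.
\begin{itemize}
\item[(F1)] A $G_r$-homomorphism $M\to N$ maps $M^{[h]}$ into $N^{[h]}$.
\item[(F2)] If $M$ is polynomial, then every weight $\mu$ of $M^{[h]}$ has $\mu_n\geq h$.
\item[(F3)] $M^{[h]}$ is a $GL_{n-1}$-submodule of $M$.
\end{itemize}
The first two are clear. For (F3), note that the $y_n^{(a)}$ form a basis of $\Dist(U'_r)$, where $U'$ is the product of the root subgroups in the last row. The group $GL_{n-1}$ normalizes $U'_r$ and preserves the grading by $|a|$.

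For $\si\in X_r$, put
$$h(\si)=\sum_{i<n}\big(q-1-(\si_i-\si_{i+1})\big)=(n-1)(q-1)-\si_1+\si_n .$$
The inequality in Theorem~\ref{T:GL}(b) says that $\la_n\geq h(\la^0)$.

\subsection{Locating the socle in the filtration} We begin with a rank one statement.

\begin{lemma}\label{L:SL2} Let $M$ be an $SL_2$-module with a good filtration, and let $F$ be the lowering operator. Let $w\in M$ be a vector of weight $m\geq q-1$ fixed by the positive root subgroup. If $0\le t\le q-1$, then
$$F^{(m-t)}w\in\sum_{i=q-1-t}^{q-1}F^{(i)}M .$$
\end{lemma}

\begin{proof} The vector $w$ defines a homomorphism $\Delta(m)\to M$. It extends to $T(m)$, because $T(m)/\Delta(m)$ has a Weyl filtration. So we may assume that $M=T(m)$.

As $m\geq q-1$, the module $T(m)$ is projective over $(SL_2)_r$ \cite[II E.8]{rags}. Hence it is free over the algebra $D$ with basis $F^{(0)},\dots,F^{(q-1)}$. The vector $F^{(m-t)}w$ has weight $2t-m$, so it is killed by $F^{(i)}$ for all $i>t$.

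In the graded algebra $D$ one has $F^{(i)}F^{(q-1-i)}=(-1)^iF^{(q-1)}$. So an element of $D$ that is killed by all $F^{(i)}$ with $t<i<q$ has no component of degree less than $q-1-t$. Applying this to the coordinates of $F^{(m-t)}w$ in a $D$-basis proves the lemma.
\end{proof}

\begin{prop}\label{P:depth} Let $\si\in X_r$, let $v\in\nabla(\si)$ be a highest weight vector, and let $s\geq0$. Set $M=\nabla(\si)\otimes(S^qV)^{\otimes s}$. Then
$$v\otimes(x_n^q)^{\otimes s}\in M^{[h]},\qquad\text{where } h=\min(qs,h(\si)).$$
\end{prop}

\begin{proof} We use induction on $n$. For $n=1$ we have $h=0$, and there is nothing to prove. Let $n\geq2$, and put
$$\si'=(\si_1,\dots,\si_{n-1}),\qquad e=\si_{n-1}-\si_n,\qquad F=E_{n,n-1}.$$
Then $0\le e\le q-1$ and $h(\si)=h(\si')+q-1-e$.

Every weight $\mu$ of $M$ has $\mu_n\geq\si_n$. Let $M'$ be the sum of the weight spaces with $\mu_n=\si_n$. By \cite[II 5.21]{rags}, $M'$ is the analogue of $M$ for $GL_{n-1}$ and $\si'$. So by induction
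\begin{equation}\label{E:ind}
v\otimes(x_{n-1}^q)^{\otimes s}=\sum_a y_{n-1}^{(a)}w_a,
\end{equation}
where $w_a\in M'$ and each $a$ satisfies $|a|\geq\min(qs,h(\si'))$. We may take each $w_a$ to be a weight vector such that all terms in \eqref{E:ind} have the same weight. Consider the subgroup $SL_2$ in the last two rows and columns. Since $w_a\in M'$, it is fixed by the positive root subgroup of this $SL_2$. Its $SL_2$-weight is $m=e+qs-|a|$.

Apply $F^{(qs)}$ to \eqref{E:ind}. The operator $F^{(i)}$ kills $v$ if $i\geq q$, and it kills $(x_{n-1}^q)^{\otimes s}$ unless $q$ divides $i$. So the left side becomes $v\otimes(x_n^q)^{\otimes s}$. On the right side we use $[F,E_{n-1,i}]=E_{ni}$ for $i\le n-2$, together with the fact that $E_{ni}$ commutes with $F$ and with all $E_{n-1,l}$ for $l\le n-2$. This gives
$$v\otimes(x_n^q)^{\otimes s}=\sum_a\sum_b y_{n-1}^{(a-b)}\,y_n^{(b,0)}\,F^{(qs-|b|)}w_a ,$$
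where $0\le b_i\le a_i$ and $|b|\le qs$. Fix $a$ and $b$, and let $j=qs-|b|$. By (F3), it is enough to show that $u=y_n^{(b,0)}F^{(j)}w_a$ lies in $M^{[h]}$. We may assume that $u\neq0$.

If $j<q$, then $u=y_n^{(b,j)}w_a\in M^{[qs]}\subseteq M^{[h]}$.

If $j\geq q$, then $F^{(j)}w_a\neq0$ forces $m\geq j\geq q$. The integer $t=m-j=e-|a|+|b|$ satisfies $0\le t\le q-1$. By Lemma~\ref{L:SL2}, $u\in M^{[h']}$, where
$$h'=|b|+q-1-t=|a|+q-1-e\geq\min(qs,h(\si'))+q-1-e\geq h .$$
This completes the induction.
\end{proof}

Identify $\soc_{G_r}I(\la)$ with $L(\la^0)\otimes I(\la^1)^{(r)}$, and let $v\in L(\la^0)$ be a highest weight vector.

\begin{cor}\label{C:depth} If $f\in I(\la^1)^{(r)}$ has weight $q\mu$, then $v\otimes f\in I(\la)^{[h]}$, where $h=\min(q\mu_n,h(\la^0))$.
\end{cor}

\begin{proof} The module $I(\la^1)$ is a summand of a tensor product of symmetric powers of $V$, so it is a quotient of a tensor power of $V$. Put $s=\mu_n$. By linearity, and after permuting tensor factors, we may assume that $f$ is the image of a vector $x_n^{\otimes s}\otimes z$ under a $G$-homomorphism
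$$(V^{(r)})^{\otimes s}\otimes N^{(r)}\to I(\la^1)^{(r)},$$
where $N$ is a tensor power of $V$.

Tensor this map with $L(\la^0)$, and embed $V^{(r)}$ in $S^qV$ by $x_i\mapsto x_i^q$. Since $I(\la)$ is injective among polynomial modules, the resulting map extends to a $G$-homomorphism
$$\nabla(\la^0)\otimes(S^qV)^{\otimes s}\otimes N^{(r)}\to I(\la)$$
that sends $v\otimes(x_n^q)^{\otimes s}\otimes z$ to $v\otimes f$. As $z$ is fixed by $G_r$, the claim follows from Proposition~\ref{P:depth} and (F1).
\end{proof}

\subsection{The classification} We can now decide when $I(\la)$ decomposes.

\begin{theorem}\label{T:injective} Let $n\geq2$ and $\la\in\Lambda^+(n,d)$.
\begin{itemize}
\item[(a)] If $\la_n<h(\la^0)$, then $I(\la)$ is indecomposable over $G_r$.
\item[(b)] If $\la_n\geq h(\la^0)$, then $I(\la)$ has a nonzero injective $G_rT$-summand. It is indecomposable over $G_r$, or over $G_rT$, if and only if $\dim I(\la^1)=1$.
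\end{itemize}
\end{theorem}

\begin{proof} (a) Let $\Sigma=\soc_{G_r}I(\la)$. The weight spaces of $\Sigma$ with last coordinate greater than $\la_n$ span a $B$-submodule. Let $\pi$ be the quotient map, so that $\pi(L(\la))\neq0$.

Let $\phi\in\End_{G_r}(I(\la))$ have weight $q\nu$, with $\nu$ dominant and nonzero. The coordinates of $\nu$ sum to zero, so $\nu_n\le-1$. By Schur's lemma, $\phi|_\Sigma=1\otimes\psi$ for a linear endomorphism $\psi$ of $I(\la^1)^{(r)}$ of weight $q\nu$.

Suppose that $\pi\phi(\Sigma)\neq0$. Every weight of $L(\la^0)$ has last coordinate at least $\la^0_n$. Hence there is a vector $f\in I(\la^1)^{(r)}$, of some weight $q\mu$, such that $\psi(f)\neq0$ and
$$c:=\la^0_n+q(\mu_n+\nu_n)\le\la_n .$$
Here $c$ is the last coordinate of the weight of the nonzero vector $\phi(v\otimes f)$. By assumption $c<h(\la^0)$. Also $c<q\mu_n$, because $\la^0_n<q$ and $\nu_n\le-1$. On the other hand, Corollary~\ref{C:depth}, (F1) and (F2) give $c\geq\min(q\mu_n,h(\la^0))$. This is a contradiction, so Proposition~\ref{P:criterion} applies.

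(b) We follow the proof of \cite[Theorem 4.1]{DG13}. Let $\delta=(n-1,\dots,1,0)$, so that $\St_r=\nabla((q-1)\delta)$. The weight $\eta=(q-1)\delta-\la^0$ is dominant. Multiplication gives a nonzero map $L(\la^0)\otimes L(\eta)\to\St_r$. Hence $L(\la)$ embeds in
$$Y=\St_r\otimes L(\eta)^*\otimes L(\la^1)^{(r)} .$$
Every coordinate of every weight of $Y$ is at least $-\eta_1+q\la^1_n=\la_n-h(\la^0)\geq0$. So $Y$ is polynomial, and the inclusion $L(\la)\to I(\la)$ extends to a homomorphism $Y\to I(\la)$.

The module $Y$ is injective over $G_rT$. It therefore contains an injective hull $Q$ of a simple $G_rT$-submodule of $L(\la)$. The map $Y\to I(\la)$ is injective on the socle of $Q$, so $Q$ is a $G_rT$-summand of $I(\la)$. Consequently $I(\la)$ is indecomposable if and only if $\soc_{G_r}I(\la)$ is simple over $G_r$. By Lemma~\ref{L:socle}(b), this means that $\dim I(\la^1)=1$.
\end{proof}

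Theorem~\ref{T:GL}(b) follows from Theorem~\ref{T:injective} and the next lemma.

\begin{lemma} Let $n\geq2$, and let $\kappa$ be a partition with at most $n$ parts. Then $\dim I(\kappa)=1$ if and only if $\kappa=(t^n)$ with $0\le t\le\max(0,p-n)$.
\end{lemma}

\begin{proof} Clearly $\kappa$ must have the form $(t^n)$, and $I(0)=k$. Let $t\geq1$. Recall that $I(t^n)$ has a good filtration in which $\nabla(\mu)$, for a partition $\mu$, occurs $[\nabla(\mu):\det^t]$ times (see \cite[Section 2.3]{DG13}).

Suppose that $t\le p-n$ and $[\nabla(\mu):\det^t]\neq0$. By the linkage principle, the nonnegative integers $\mu_i+n-i$ are congruent modulo $p$ to $t,\dots,t+n-1$ in some order, and they have the same sum. As $t+n-1<p$, this forces $\mu=(t^n)$. Thus $I(t^n)=\det^t$.

Suppose that $t>p-n>0$. Then $\mu=(t^n)+(p-n+1)(1,0,\dots,0,-1)$ is a partition. It is the reflection of $(t^n)$ in the upper wall of the lowest alcove, so $[\nabla(\mu):\det^t]=1$ by \cite[II 7.18]{rags}. Thus $\dim I(t^n)>1$.

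Finally, suppose that $p\le n$. Any $G$-homomorphism $V^{\otimes n}\to\det$ sends the antisymmetrization of $x_1\otimes\cdots\otimes x_n$ to $n!$ times the image of $x_1\otimes\cdots\otimes x_n$, which is zero. So the inclusion of $\det^t$ in $V^{\otimes n}\otimes\det^{t-1}$ does not split, and $\dim I(t^n)>1$.
\end{proof}

\subsection{Proof of Corollary~\ref{C:degree}} Put $d_0=(q-1)\binom n2+q$. If $\nabla(\la)$ decomposes, then all the differences $\la_i-\la_{i+1}$ are at least $q-1$, and one of them is at least $2q-1$. Hence $d\geq d_0$.

If $I(\la)$ decomposes, then $\la^1\neq0$. Moreover, $\kappa=\la^0+q\la^1_n(1^n)$ has $\kappa_1\geq(n-1)(q-1)$, and therefore $\kappa_i\geq(n-i)(q-1)$ for all $i$. If $\la^1_n=0$, then $d\geq|\kappa|+q\geq d_0$. If $\la^1_n>0$, then $\kappa_n\geq q$, and $d\geq|\kappa|\geq d_0$.

The partition $(q-1)\delta+(q,0,\dots,0)$ of $d_0$ satisfies the conditions for decomposability in both (a) and (b) of Theorem~\ref{T:GL}. \qed

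\section{Restricting Tilting Modules}\label{S:tilting}

\subsection{Homomorphisms in small degree} A tilting module need not have a simple socle, so Proposition~\ref{P:criterion} is not available. Instead we compare homomorphisms directly.

\begin{theorem}\label{T:hom} Let $n\geq2$, and let $M$ and $N$ be finite-dimensional polynomial $GL_n$-modules of degree $d\le n(q-1)$. If $M$ has a good filtration, then
$$\Hom_{G_r}(M,N)=\Hom_G(M,N).$$
\end{theorem}

\begin{proof} Let $\mu$ be a weight of $M$ with $\mu_n\geq q$. Then $\mu_1+\dots+\mu_{n-1}<(n-1)(q-1)$, so $\mu_i\le q-2$ for some $i<n$. We claim that
\begin{equation}\label{E:gen}
M_\mu\subseteq\sum_{0<j<q}E_{ni}^{(j)}M .
\end{equation}
Restrict $M$ to the Levi subgroup generated by $T$ and the copy of $GL_2$ in rows and columns $i$ and $n$. It suffices to check \eqref{E:gen} on each factor of a good filtration.

In such a factor, the $\mu$-weight space is zero or is spanned by a vector $\det^c\otimes\, x_i^sx_n^u$. Here $c\geq0$, $s=\mu_i-c$ and $u=\mu_n-c$, so $s+1<q$ and $s+1<u$. Let $j$ be the largest power of $p$ that divides $s+1$. Then $j<q$, $j<u$, and
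$$E_{ni}^{(j)}\big(x_i^{s+j}x_n^{u-j}\big)=\binom{s+j}{j}x_i^sx_n^u .$$
The binomial coefficient is nonzero modulo $p$ by Lucas' theorem. This proves \eqref{E:gen}.

By induction on $\mu_n$, it follows that $M$ is generated over $G_r$ by the weight spaces with $\mu_n<q$. Since $N$ is polynomial, these weight spaces are killed by any $\phi\in\Hom_{G_r}(M,N)$ of weight $q\nu$ with $\nu_n<0$. So every such $\phi$ is zero.

The set of weights of the $G$-module $\Hom_{G_r}(M,N)$ is $W$-stable, and each weight has coordinate sum zero. Hence $0$ is the only possible weight, and $G$ acts trivially.
\end{proof}

\subsection{Proof of Theorem~\ref{T:GL}(c)} Define partitions $\mu$ and $\eta$ by
$$\mu_i=\max(\la_i-c,0),\qquad \eta_i=\max(c-\la_{n+1-i},0).$$
The tilting module $T(\mu)\otimes T(\eta)^*\otimes\det^c$ has highest weight $\la$, so it has $T(\la)$ as a summand. Hence $\End_k(T(\la))$ is isomorphic to a $G$-summand of
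$$\End_k(T(\mu)\otimes T(\eta)^*)\cong\End_k(T(\mu)\otimes T(\eta)).$$
The module $T(\mu)\otimes T(\eta)$ is polynomial of degree $\sum_i|\la_i-c|\le n(q-1)$. By Theorem~\ref{T:hom}, every $G_r$-invariant vector in the displayed module is $G$-invariant. Therefore $\End_{G_r}(T(\la))=\End_G(T(\la))$, and this ring is local. \qed

\begin{remark} For $n=2$ the bound $n(q-1)$ cannot be raised, since $T(2q-1,0)\cong\St_r\otimes V^{(r)}$.
\end{remark}

\section{Counterexamples}\label{S:counter}

In this section $G$ is simple and simply connected. It suffices to prove Theorem~\ref{T:counter} for $r=1$. Indeed, suppose that $\la+\rho\notin pX$ and that $\nabla(\la)$ decomposes over $G_1T$. Then $\la'=p^{r-1}(\la+\rho)-\rho$ does not lie in $(q-1)\rho+qX$. By \eqref{E:AH}, $\nabla(\la')\cong\St_{r-1}\otimes\nabla(\la)^{(r-1)}$, which decomposes over $G_rT$.

\subsection{A splitting lemma} We use the fact \cite[II 2.14]{rags} that, for dominant weights with $\si\not>\kappa$,
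\begin{equation}\label{E:ext}
\Ext^1_G(L(\kappa),L(\si))\cong\Hom_G(\rad\Delta(\kappa),L(\si)).
\end{equation}

\begin{lemma}\label{L:split} Let $\si\in X_1$, $0\neq\omega\in X_+$ and $\la=\si+p\omega$. Assume that
\begin{itemize}
\item[(a)] $k$ is a composition factor of $\nabla(\omega)$;
\item[(b)] $\Ext^1_G(L(\kappa),L(\si))=0$ for each composition factor $L(\kappa)$ of $\nabla(\la)$ with $\kappa\neq\la$.
\end{itemize}
Then $L(\si)$ is a proper $G_1T$-summand of $\nabla(\la)$.
\end{lemma}

\begin{proof} Choose a submodule $N\subseteq\nabla(\omega)$ and a surjection $\theta:N\to k$. By Lemma~\ref{L:socle}(a), $L(\si)\otimes N^{(1)}$ is a submodule of $\nabla(\la)$. It contains the socle $L(\la)$. So by (b), the map $1\otimes\theta$ extends to a $G$-homomorphism $\nabla(\la)\to L(\si)$. Let $f\in N^{(1)}$ have weight zero, with $\theta(f)=1$. Then $w\mapsto w\otimes f$ is a $G_1T$-equivariant section.
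\end{proof}

\subsection{The group $Spin_7$} Let $G$ have type $B_3$ and let $p=2$. The simple modules $L(\omega_1)$, $L(\omega_2)$ and $L(\omega_3)$ have dimensions $6$, $14$ and $8$. The $7$-dimensional module $\nabla(\omega_1)$ therefore has a trivial composition factor.

Take $\si=\omega_3$ and $\la=2\omega_1+\omega_3$. The dominant weights below $\la$ are $\omega_3$, $\omega_1+\omega_3$ and $\omega_2+\omega_3$. Their Weyl modules have dimensions $8$, $48$ and $112$. By Steinberg \cite[Theorem 11.1]{St}, $L(\omega_i+\omega_3)\cong L(\omega_i)\otimes L(\omega_3)$ for $i=1,2$. So all three Weyl modules are simple.

By \eqref{E:ext} and Lemma~\ref{L:split}, $L(\omega_3)$ is a proper $G_1T$-summand of $\nabla(2\omega_1+\omega_3)$. As $\la+\rho\notin2X$, this proves Theorem~\ref{T:counter}(b).

\subsection{Symplectic groups} Let $G=Sp_{2n}$ and $p\geq3$. Then $X=\mathbb Z^n$, the roots are $\pm\epsilon_i\pm\epsilon_l$ and $\pm2\epsilon_i$, and $W$ acts by signed permutations. Also $\rho=(n,\dots,1)$ and $\omega_i=\epsilon_1+\dots+\epsilon_i$. Let $\nu_p$ denote the $p$-adic valuation.

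Let $z_1<z_2<\cdots$ be the positive integers congruent to $\pm1$ modulo $p$. Thus $z_1=1$, $z_2=p-1$ and $z_{i+2}=z_i+p$. Define $\si\in X_1$ by
$$\si+\rho=(z_n,\dots,z_2,z_1).$$
Let $\Pi$ be the set of $\kappa\in X_+$ such that every coordinate of $\kappa+\rho$ lies in $\{z_1,\dots,z_{n+2}\}$.

Suppose that $\kappa\in\Pi$ and that $L(\kappa')$ is a composition factor of $\Delta(\kappa)$. By the linkage principle, the coordinates of $\kappa'+\rho$ are congruent to $\pm1$. They are at most $z_{n+2}$, because $\kappa'\le\kappa$. Hence $\kappa'\in\Pi$. Note also that for $\kappa\in\Pi$, each coordinate of $\kappa+\rho$ is at least the corresponding coordinate of $\si+\rho$. In particular $\si\not>\kappa$.

The integers $(-1)^{i-1}z_i$ for $1\le i\le n+2$ are congruent to $1$. In increasing order they form an arithmetic progression $b_0<b_1<\dots<b_{n+1}$ with difference $p$, and
$$\{|b_s|,|b_{n+1-s}|\}=\{z_{n+1-2s},z_{n+2-2s}\}\qquad(0\le s\le n/2).$$
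For $\kappa\in\Pi$, the weight $\kappa+\rho$ is $W$-conjugate to a vector $(b_{y_1},\dots,b_{y_n})$, where the $y_i$ are distinct elements of $\{0,\dots,n+1\}$. We call the two remaining elements the \emph{gaps} of $\kappa$. They determine $\kappa$. The gaps of $\si$ are $0$ and $n+1$, and the gaps of $\si+p\omega_{2s}$ are $s$ and $n+1-s$.

Let $J(\kappa)=\sum_{i>0}\operatorname{ch}\Delta(\kappa)^i$, where $\Delta(\kappa)^i$ is the Jantzen filtration and $\Delta(\kappa)^1=\rad\Delta(\kappa)$. In terms of Weyl characters $\chi$, the Jantzen sum formula \cite[II 8.19]{rags} can be written as
\begin{equation}\label{E:sum}
J(\kappa)=-\sum_{\alpha>0}\ \sum_{0<mp<\langle\kappa+\rho,\alpha^\vee\rangle}\nu_p(mp)\,\chi(\kappa-mp\alpha).
\end{equation}

\begin{lemma}\label{L:sum} Let $\si\neq\kappa\in\Pi$, and expand $J(\kappa)$ in the Weyl characters of dominant weights. If $\kappa=\si+p\omega_{2s}$ with $1\le s\le n/2$, then the coefficient of $\chi(\si)$ is $\pm(\nu_p(n+1-s)-\nu_p(s))$. Otherwise it is zero.
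\end{lemma}

\begin{proof} Let $x=(b_{y_1},\dots,b_{y_n})$ be $W$-conjugate to $\kappa+\rho$. Up to a global sign, \eqref{E:sum} is the sum of the terms $\nu_p(mp)\chi(x-mp\alpha-\rho)$ over all $\alpha\in\Phi$ and $0<mp<\langle x,\alpha^\vee\rangle$.

All coordinates of $x-mp\alpha$ are congruent to $1$. So this vector is $W$-conjugate to $\si+\rho$ if and only if $y-m\alpha$ is a permutation of $(1,\dots,n)$. In that case it is shorter than $x$, so for $m>0$ the inequality $mp<\langle x,\alpha^\vee\rangle$ holds automatically. Hence, up to a global sign, the coefficient of $\chi(\si)$ is
$$\sum\operatorname{sgn}(y-m\alpha)\,\nu_p(mp),$$
where the sum is over all $\alpha\in\Phi$ and $m>0$ for which $y-m\alpha$ is a permutation of $(1,\dots,n)$. There are two cases.

Suppose that exactly one of $0$ and $n+1$ occurs in $y$. Using the symmetry $y_i\mapsto n+1-y_i$, we may assume that $y_i=n+1$ for some $i$, and that the gaps are $0$ and $t$. The $i$th coordinate must decrease, and the coordinate sum must decrease by $n+1-t>0$. So $2m=n+1-t$, and $\alpha$ is $2\epsilon_i$ or $\epsilon_i+\epsilon_l$ for some $l\neq i$.

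If $n+1-t$ is odd, there are no terms. If it is even, then $\alpha=2\epsilon_i$ contributes. The root $\epsilon_i+\epsilon_l$ contributes precisely when $y_l=t+m$, and there is exactly one such $l$, since $t<t+m\le n$. The two resulting permutations differ by the transposition of $i$ and $l$, so the two terms cancel.

Suppose instead that $y_i=n+1$ and $y_l=0$. Then $\alpha$ must be $\epsilon_i-\epsilon_l$, and $\{m,n+1-m\}$ must be the set of gaps. This is possible only if $\kappa=\si+p\omega_{2s}$ for some $s$. In that case $m=s$ and $m=n+1-s$ both contribute, with opposite signs.
\end{proof}

The next result completes the proof of Theorem~\ref{T:counter}.

\begin{theorem} Write $n+1=cp^e$ with $p\nmid c$, and assume that $c>p$. Let $c_0$ be the least positive residue of $c$ modulo $p$, and put $j=c_0p^e$. Then $2j\le n$, and $\la=\si+p\omega_{2j}$ satisfies $\la+\rho\notin pX$. Moreover, $L(\si)$ is a proper $G_1T$-summand of $\nabla(\la)$.
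\end{theorem}

\begin{proof} We have $c\geq p+c_0>2c_0$, so $2j\le n$. The coordinates of $\la+\rho$ are congruent to $\pm1$, so $\la+\rho\notin pX$. It remains to check the hypotheses of Lemma~\ref{L:split}.

By Premet and Suprunenko \cite[Theorem 2]{PS}, $k$ is a composition factor of $\nabla(\omega_{2j})$ if and only if each nonzero $p$-adic digit of $j$ equals the corresponding digit of $n+1$. This holds by the choice of $j$, which gives (a).

We claim that $[\rad\Delta(\kappa):L(\si)]=0$ for all $\kappa\in\Pi$ with $\kappa<\la$. This is clear for $\kappa=\si$. For the other $\kappa$ we use induction on the dominance order. The character $J(\kappa)$ is an integral combination of characters $\chi(\kappa')$ with $\kappa'\in\Pi$ and $\kappa'<\kappa$. By induction, the multiplicity of $L(\si)$ in $J(\kappa)$ is the coefficient of $\chi(\si)$.

If $\kappa=\si+p\omega_{2s}<\la$, then $s<j$, and the choice of $j$ gives $\nu_p(n+1-s)=\nu_p(s)$. So by Lemma~\ref{L:sum} the coefficient of $\chi(\si)$ is zero in all cases. This proves the claim, and (b) follows from \eqref{E:ext}.
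\end{proof}

\subsection{Example} The smallest case is $n=p=3$. Here $\si+\rho=(4,2,1)$, so $\si=\omega_1$ and $j=1$. Thus, for $Sp_6$ in characteristic $3$, the natural $6$-dimensional module is a $G_1T$-summand of the $1344$-dimensional module $\nabla(\omega_1+3\omega_2)$.

\end{document}
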